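\documentclass[prd,onecolumn,nofootinbib,11pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Non-linear electrodynamics with an arbitrary local constitutive law:\\ all symmetric hyperbolizations and their causal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All the symmetric hyperbolizations of Maxwell's equations with a local constitutive law are determined. The law may be nonlinear and non-minimally coupled to curvature, and no Lagrangian is assumed. There are exactly three types, all given in closed form, in which the constraints propagate along one vector, along two vectors, or as waves in $2+1$ dimensions. Lagrangian laws admit only the first type. As a result, the sufficient inequalities of Goulart and Perez Bergliaffa become necessary and sufficient when their vector and covector are chosen independently. The other two types describe non-Lagrangian laws, whose skewon always has rank four. The symmetric hyperbolic laws form a set of dimension 23, while the Lagrangian ones have dimension 21, and the well-posed ones near a biaxial crystal have dimension 32. Among the applications, it is shown that a Lorentz-invariant nonlinear law is symmetric hyperbolic only if it derives from a Lagrangian.
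\end{abstract}

\maketitle

\section{Introduction}

A field theory makes predictions only if its initial value problem is well posed. For first-order systems this property is controlled by the principal symbol, on which three increasingly restrictive conditions can be imposed \cite{Sarbach2012}. The system is weakly hyperbolic if its characteristic roots are real. It is strongly hyperbolic if, in addition, the symbol is symmetrized by a uniformly positive matrix, which may depend on the wave covector. It is symmetric hyperbolic if that matrix can be chosen independent of the wave covector \cite{Friedrichs1954}, in which case there is a local energy estimate. When constraints are present, as in electrodynamics, they can be added to the evolution equations, and symmetric hyperbolicity may depend on how this is done. Geroch's definition \cite{Geroch1996}, which we adopt, allows for every such addition.

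Several classes of electromagnetic theories have been studied from this point of view. Perlick \cite{Perlick2011} considered general local constitutive laws, and characterized those whose six evolution equations are symmetric hyperbolic when no constraint is added. Serre \cite{Serre2004} used the constraints to symmetrize models with a polyconvex energy. For minimally coupled Lagrangians depending on the two electromagnetic invariants, Abalos, Carrasco, Goulart and Reula \cite{Abalos2015} obtained the hyperbolizations, and showed that they exist if and only if the two effective cones intersect. Goulart and Perez Bergliaffa \cite{GPB} then treated Lagrangians with non-minimal couplings to curvature, such as those of \cite{Drummond1980,Balakin2005}. They found a symmetrizer, depending on a vector $t^a$, that is valid for any Lagrangian. Taking $t^a$ normal to the initial surface, they showed that two matrix inequalities, $\mathbb P\succ0$ and $\mathbb S\prec0$, suffice for symmetric hyperbolicity. A related sufficient condition, in which the vector and the normal covector are independent, is Christodoulou's regular hyperbolicity \cite{Christodoulou2000} (see also \cite{Beig2006}).

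The result of \cite{GPB} leaves two questions open. The first is whether a theory that violates the inequalities can be rescued by some other symmetrizer. The second is whether the Lagrangian is needed at all. A general local law has 36 components, and the 15 that obstruct the existence of a Lagrangian make up the skewon \cite{Hehl2003}. Its effect on the dispersion relation has been examined in detail \cite{Obukhov2004,Itin2015}, but we know of no classification of the laws with a skewon that are symmetric hyperbolic in Geroch's sense.

We shall answer both questions by solving the equations for the symmetrizer in full generality. Theorem \ref{main} lists all the solutions. They include two non-Lagrangian families, which are missed if the constraints are not used. Theorem \ref{lag} shows that Lagrangian theories have no hyperbolizations besides those given by the symmetrizer of \cite{GPB}, and yields the exact criterion for them. Theorems \ref{dim} and \ref{crystal} measure the gaps between Lagrangian, symmetric hyperbolic and well-posed laws. As in \cite{GPB}, the gravitational field is fixed, and no additional unknowns are introduced.

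The paper is organized as follows. The notation is set in Section \ref{eoms}. The equations for the symmetrizer are solved in Section \ref{symmhyp}, and the associated cones are found in Section \ref{cones}. Section \ref{result} contains the classification and its general consequences. Particular laws are examined in Section \ref{applic}, and we conclude in Section \ref{concl}. Two calculations are deferred to the appendices.

\section{Constitutive laws and equations of motion}
\label{eoms}

Let $(\mathcal M,g)$ be an oriented four-dimensional spacetime. We consider the equations
\begin{equation}\label{EOM}
\nabla_bH^{ab}=0,\qquad \nabla_b\star F^{ab}=0,\qquad H^{ab}=H^{ab}(x,F),
\end{equation}
where the induction $H^{ab}$ is any smooth function of the point and of the field. The dependence on $x$ may come from the curvature or from a medium. The theories of \cite{GPB} are built from
\begin{equation}
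{}^{(\Gamma)}H^{ab}=\tfrac12\,{}^{(\Gamma)}\chi^{ab}{}_{cd}F^{cd},\qquad I^\Gamma={}^{(\Gamma)}H^{ab}F_{ab},\qquad \Gamma=1,\dots,7,
\end{equation}
where the ${}^{(\Gamma)}\chi^{ab}{}_{cd}$ are, in this order, $g^{ab}{}_{cd}$, $\varepsilon^{ab}{}_{cd}$, their products with the scalar curvature, the Weyl tensor, its dual, and $\delta^{[a}_{[c}S^{b]}_{d]}$. Here $g_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}$ and $S_{ab}$ is the traceless Ricci tensor. They have $H^{ab}=\sum_\Gamma(\partial\mathcal L/\partial I^\Gamma)\,{}^{(\Gamma)}H^{ab}$.

Given a covector $n_a\neq0$ at a point, choose coordinates with $n=dx^0$ there. Let $\bm E,\bm B$ be the components of $F_{ab}$, and $\bm D,\bm H$ those of $\sqrt{-g}\,H^{ab}$, with the usual signs. Setting
\begin{equation}
(u^1,u^2)=(\bm D,\bm B),\qquad (e^1,e^2)=(\bm H,-\bm E),
\end{equation}
the field equations take the metric-free form
\begin{equation}\label{31}
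\partial_0u^A=\nabla\times e^A,\qquad \nabla\cdot u^A=0,\qquad A=1,2.
\end{equation}
Repeated capital indices are summed, and $\epsilon^{12}=\epsilon_{12}=1$. We write $[k]$ for the matrix of $x\mapsto k\times x$, and
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}

Hyperbolicity depends only on the linearized law $\delta H^{ab}=\frac12X^{abcd}\delta F_{cd}$ at the given point and background field. Unless otherwise stated, $u$, $e$, $\bm E$, etc.\ will denote perturbations. The linearized law is then a six-dimensional space $\mathcal R$ of pairs $\phi=(u,e)\in\mathbb R^{12}$. It will cost nothing to allow any such subspace, whether or not it is parametrized by $\delta F$.

Up to a nonzero factor, the tensor $X^{abcd}$ is the bilinear form $X(\phi,\phi')=\bm E\cdot\bm D'-\bm B\cdot\bm H'$ on $\mathcal R$. The skewon is its antisymmetric part,
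\begin{equation}\label{skewon}
\Sigma(\phi,\phi')\equiv X(\phi,\phi')-X(\phi',\phi)=\epsilon_{AB}\,(e^A\cdot u'^B-e'^A\cdot u^B).
\end{equation}
It is proportional to the exterior derivative of the one-form $H^{ab}dF_{ab}$ on the space of fields at $x$. Hence a law derives locally from a Lagrangian if and only if $\Sigma$ vanishes identically. We call a linearized law Lagrangian if $\Sigma=0$. In general $\Sigma$ is a two-form on $\mathcal R$, of rank $0$, $2$, $4$ or $6$.

Equations (\ref{31}) are invariant under the duality transformations $u^A\to\Lambda^A{}_Bu^B$, $e^A\to\Lambda^A{}_Be^B$, with constant $\Lambda\in GL(2,\mathbb R)$. These multiply $\Sigma$ by $\det\Lambda$, and so preserve its rank.

\section{Symmetric-hyperbolicity}
\label{symmhyp}

A symmetrizer in the sense of \cite{Geroch1996} assigns to each $\phi\in\mathcal R$, linearly, a multiplier for each of the eight equations (\ref{31}). Let $w_A(\phi)\in\mathbb R^3$ multiply $\partial_0u^A-\nabla\times e^A$, and let $-c_A(\phi)\in\mathbb R$ multiply $\nabla\cdot u^A$. The resulting symbol at a covector $\xi=(\xi_0,k)$ is the bilinear form
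\begin{equation}\label{K}
\hat K(\xi)(\phi,\phi')=\xi_0\,w_A\cdot u'^A-Z_k(\phi,\phi'),\qquad
Z_k(\phi,\phi')\equiv w_A\cdot(k\times e'^A)+c_A\,k\cdot u'^A .
\end{equation}
The multipliers define a \emph{hyperbolization with respect to $n$} if $\hat K(\xi)$ is symmetric for every $\xi$, and $\hat K(n)=w_A\cdot u'^A$ is positive definite. The case treated in \cite{Perlick2011} is $c_A=0$.

For a given law these are overdetermined equations for the multipliers. They become tractable if the multipliers are regarded as known and the law as the unknown, and this is how we shall proceed.

\subsection{Symmetrizer}

Assume that a hyperbolization is given. Since $\hat K(n)$ is definite, the maps $\phi\mapsto w$ and $\phi\mapsto u$ are isomorphisms from $\mathcal R$ to $\mathbb R^6$. Using $w=(w_1,w_2)$ as coordinates on $\mathcal R$, we have
\begin{equation}
u=Tw,\qquad e=mw,\qquad c_B=w_A\cdot N^A{}_B,
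\end{equation}
where $T$ and $m$ are $6\times6$ matrices, $T=T^{\rm T}\succ0$, and the $N^A{}_B$ are four vectors. Any symmetric $T$ decomposes uniquely as
\begin{equation}\label{T}
(Tw)^A=\tau^{AB}w_B+\epsilon^{AB}\,p\times w_B ,
\end{equation}
with $p\in\mathbb R^3$ and symmetric $3\times3$ matrices $\tau^{AB}=\tau^{BA}$. We also define the $2\times2$ matrices
\begin{equation}
C(k)^A{}_B\equiv k\cdot N^A{}_B,\qquad \tau(k)^{AB}\equiv k\cdot\tau^{AB}k .
\end{equation}

What remains to be imposed is the symmetry of $Z_k$. Let us first evaluate it on $w_A=y_Ak$ and $w'_A=y'_Ak$, with $y,y'\in\mathbb R^2$. The term containing $e'$ drops out, and we are left with $y^{\rm T}C(k)\tau(k)y'$. Therefore
\begin{equation}\label{compat}
C(k)\,\tau(k)\ \text{ is symmetric for all } k\in\mathbb R^3 .
\end{equation}

Next we show that $T$ and $N$ fix the law up to one constant. Let $\Delta$ be the difference of two admissible matrices $m$. Its blocks satisfy $[k]\Delta^{AB}=([k]\Delta^{BA})^{\rm T}$. Writing $\Delta^{AB}=s^{AB}+\epsilon^{AB}a$ with $s^{AB}=s^{BA}$, we get
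\begin{equation}
[k]s^{AB}+(s^{AB})^{\rm T}[k]=0,\qquad [k]a+([k]a)^{\rm T}=0 .
\end{equation}
Any $3\times3$ matrix obeys $[k]s+s^{\rm T}[k]=[(\tr s)k-sk]$. The first equation thus gives $s^{AB}=(\tr s^{AB})\bm1$, that is, $s^{AB}=0$. The second says that $x\cdot(k\times ax)=0$ for all $k$ and $x$, so every vector is an eigenvector of $a$. Hence
\begin{equation}\label{unique}
\Delta^{AB}=\lambda\,\epsilon^{AB}\bm1,\qquad\lambda\in\mathbb R .
\end{equation}

\subsection{Positive definiteness}

Positivity reduces Eq.~(\ref{compat}) to three cases. Evaluating $T$ on $w_A=y_Ak$ shows that
\begin{equation}\label{taupos}
\tau(k)\succ0\qquad(k\neq0).
\end{equation}
Split $N^A{}_B=v\,\delta^A_B+G^A{}_B$ with $G^A{}_A=0$, so that $C(k)=(v\cdot k)\bm1+G(k)$. By Eqs.~(\ref{compat}) and (\ref{taupos}), $G(k)$ is self-adjoint for the inner product $\tau(k)^{-1}$. Being traceless, it either vanishes or has negative determinant.

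On traceless matrices, $-\det(x\sigma_3+y\sigma_1+zJ)=x^2+y^2-z^2$ is a Lorentzian quadratic form, and conjugation by $SL(2,\mathbb R)$ acts as its restricted Lorentz group. The range of the linear map $k\mapsto G(k)$ is therefore a spacelike subspace, of dimension $0$, $1$ or $2$. Under duality, $G(k)\to\Lambda G(k)\Lambda^{-1}$ and $\tau(k)\to\Lambda\tau(k)\Lambda^{\rm T}$. So we may assume that the range is $\{0\}$, the span of $\sigma_3$, or the span of $\sigma_3$ and $\sigma_1$.

Write $G(k)=(\ell_1\cdot k)\sigma_3+(\ell_2\cdot k)\sigma_1$, and write the $6\times6$ matrix with blocks $\tau^{AB}$ as $\tau=\bm1\otimes\tau_0+\sigma_3\otimes\tau_3+\sigma_1\otimes\tau_1$. Since $\sigma_3\sigma_1=-\sigma_1\sigma_3=J$, Eq.~(\ref{compat}) becomes the polynomial identity
\begin{equation}
(\ell_1\cdot k)\,(k\cdot\tau_1k)=(\ell_2\cdot k)\,(k\cdot\tau_3k).
\end{equation}
If $\ell_1$ and $\ell_2$ are independent, unique factorization gives $k\cdot\tau_3k=(\ell_1\cdot k)(\mu\cdot k)$ and $k\cdot\tau_1k=(\ell_2\cdot k)(\mu\cdot k)$ for some vector $\mu$. The solutions are thus the following.

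\begin{itemize}
\item[] \emph{Type 0:} $\ell_1=\ell_2=0$, and $\tau$ is arbitrary.
\item[] \emph{Type I:} $\ell_1\neq0$, $\ell_2=0$, and $\tau^{12}=0$.
\item[] \emph{Type II:} $\nu\equiv\ell_1\times\ell_2\neq0$, and
\begin{equation}\label{typeII}
\tau_3=\tfrac12(\ell_1\mu^{\rm T}+\mu\ell_1^{\rm T}),\qquad\tau_1=\tfrac12(\ell_2\mu^{\rm T}+\mu\ell_2^{\rm T}),
\end{equation}
with $\tau_0$ and $\mu$ arbitrary.
\end{itemize}
For types 0 and I we set $\mu=\nu=0$. In all cases $v$ and $p$ are free, and the only inequality to be imposed is $T\succ0$.

There is no further obstruction. Let us show that, for data of any of these types and any $\lambda\in\mathbb R$, the form $Z_k$ is symmetric for the law
\begin{equation}\label{law}
\begin{aligned}
u^A&=z^A+\epsilon^{AB}\,p\times w_B,\qquad\qquad z^A\equiv\tau^{AB}w_B,\\
e^A&=f^A+\epsilon^{AB}(\lambda w_B-c_B\,p),\qquad f^A\equiv\epsilon^{AB}(\mu\cdot w_B)\,\nu-N^A{}_B\times z^B .
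\end{aligned}
\end{equation}
Substitution in Eq.~(\ref{K}) gives
\begin{equation}
Z_k=\lambda\,\epsilon^{AB}w_A\cdot(k\times w'_B)+(k\times p)\cdot\epsilon^{AB}(c_Aw'_B+c'_Aw_B)+Z^0_k,
\end{equation}
where
\begin{equation}\label{Z0}
Z^0_k(\phi,\phi')\equiv w_A\cdot(k\times f'^A)+c_A\,k\cdot z'^A .
\end{equation}
The first two terms are symmetric. In $Z_k^0$ we use $k\times(N\times z)=N(k\cdot z)-(k\cdot N)z$, whose first term cancels the one containing $c_A$. The matrix of $Z^0_k$ is then
\begin{equation}\label{Zmat}
(C(k)\otimes\bm1)\,\tau+J\otimes(k\times\nu)\mu^{\rm T}.
\end{equation}
This is plainly symmetric for types 0 and I. For type II, let $b=(\ell_1\cdot k)\ell_2-(\ell_2\cdot k)\ell_1=\nu\times k$. The antisymmetric part of the first term in Eq.~(\ref{Zmat}) is
\begin{equation}
J\otimes\big[(\ell_1\cdot k)\tau_1-(\ell_2\cdot k)\tau_3\big]=J\otimes\tfrac12(b\mu^{\rm T}+\mu b^{\rm T}),
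\end{equation}
and that of the second term, $-J\otimes b\mu^{\rm T}$, is its opposite. So $Z_k$ is symmetric. By Eq.~(\ref{unique}), every law compatible with the given $T$ and $N$ is of the form (\ref{law}).

\subsection{Constraints}

In terms of the full nonlinear fields, the evolution equations selected by the hyperbolization are
\begin{equation}\label{evol}
\partial_0u^A=\nabla\times e^A+N^A{}_B\,\nabla\cdot u^B .
\end{equation}
If $T$ and $N$ are smooth functions of the point and of the field, this system is locally well posed in the Sobolev spaces of order greater than $5/2$ \cite{Kato1975}. The constraints $\psi^A=\nabla\cdot u^A$ satisfy
\begin{equation}\label{cons}
\partial_0\psi^A=\nabla\cdot(N^A{}_B\,\psi^B).
\end{equation}
The symbol of this linear system is $C(k)$, and Eqs.~(\ref{compat}) and (\ref{taupos}) say that $\tau(k)^{-1}$ is a smooth positive symmetrizer for it. Solutions of Eq.~(\ref{cons}) are therefore unique \cite{Taylor1991}, and the constraints are preserved.

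\section{Characteristic cones}
\label{cones}

The three types have a covariant meaning. Write the law as $e=Mu$, with $M=mT^{-1}$, and let $\mathcal A(k)u=(k\times e^1,k\times e^2)$. For $k\neq0$, this matrix takes values in the four-dimensional space $V_k=\{u:\ k\cdot u^A=0\}$. The Fresnel polynomial is
\begin{equation}
P(\xi)=\det\big(\xi_0-\mathcal A(k)|_{V_k}\big).
\end{equation}
The symbol of the right-hand side of Eq.~(\ref{evol}) coincides with $\mathcal A(k)$ on $V_k$, and acts as $C(k)$ on the quotient $\mathbb R^6/V_k$. Consequently,
\begin{equation}
\det\hat K(\xi)=\det T\;P(\xi)\,q(\xi),\qquad q(\xi)=\det\big(\xi_0-C(k)\big).
\end{equation}
Introducing the spacetime vectors $t=\partial_0-v^i\partial_i$ and $t_\pm=t\pm\ell_1^i\partial_i$, we find
\begin{equation}\label{q}
q(\xi)=\begin{cases}(t^a\xi_a)^2&\text{type 0},\\ (t_+^a\xi_a)(t_-^b\xi_b)&\text{type I},\\ (t^a\xi_a)^2-(\ell_1\cdot k)^2-(\ell_2\cdot k)^2\quad&\text{type II}.\end{cases}
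\end{equation}
The type is thus given by the rank ($1$, $2$ or $3$) of the quadratic form $q$, and does not depend on the coordinates. In type 0, both constraints are transported along a single vector; this is the factor found in \cite{GPB}. In type I they are transported along two different vectors. In type II they propagate as waves in $2+1$ dimensions.

In each case $\hat K(\xi)$ is positive definite exactly on the connected component of $\{Pq\neq0\}$ that contains $n$. Perturbations obeying the constraints are governed by $P$ alone.

\section{General result}
\label{result}

To complete the classification, let us compute the skewon of the law (\ref{law}). Substitution gives
\begin{equation}
\epsilon_{AB}\,e^A\cdot u'^B=\epsilon_{AB}\,f^A\cdot z'^B+\lambda\,w_A\cdot u'^A+w'_A\cdot(p\times f^A)-c_A\,p\cdot z'^A .
\end{equation}
We must antisymmetrize this in $\phi$ and $\phi'$. The second term is symmetric. The last two contribute $Z^0_p(\phi',\phi)-Z^0_p(\phi,\phi')$, which vanishes. In the first term, the part containing $v$ is symmetric too. There remains
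\begin{equation}\label{Sigma}
\Sigma=(\mu\cdot w_A)(\nu\cdot z'^A)-(\mu\cdot w'_A)(\nu\cdot z^A)-2\,\epsilon_{AC}\,G^A{}_B\cdot(z^B\times z'^C).
\end{equation}
For type 0 this is zero. For type I it equals $-2\ell_1\cdot(z^1\times z'^2+z^2\times z'^1)$. The blocks $\tau^{11}$ and $\tau^{22}$ are positive definite, so $z$ provides coordinates on $\mathcal R$. The kernel is given by $z^1\parallel\ell_1$ and $z^2\parallel\ell_1$, and the rank is four. For type II the rank is also four, as shown in Appendix \ref{rankII}. Together with Section \ref{symmhyp}, this proves our main result.

\begin{theorem}\label{main}
A linearized local law is symmetric hyperbolic with respect to $n$ if and only if, up to a duality transformation, it is given by Eq.~(\ref{law}) with data of type 0, I or II and $T\succ0$. Every hyperbolization arises in this way, with multipliers $w_A$ and $c_B=w_A\cdot N^A{}_B$. The skewon vanishes for type 0, and has rank four for types I and II. In particular, a law whose skewon has rank two or six has no hyperbolization with respect to any covector.
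\end{theorem}

We now specialize to Lagrangian theories. Let $\mathbb P(n)$ be the restriction of $X$ to the two-forms $\delta F=n\wedge a$, with $a$ any covector. For a vector $t\neq0$, let $\mathbb S(t)$ be its restriction to the two-forms with $\delta F_{ab}t^b=0$. Both subspaces are three-dimensional. For timelike $t^a$ and $n_a=g_{ab}t^b$, these forms are the matrices $\mathbb P$ and $\mathbb S$ of \cite{GPB}, up to normalization.

By Theorem \ref{main}, any hyperbolization of a Lagrangian law is of type 0. The change of coordinates $x^i\to x^i+v^ix^0$ preserves $n$ and turns $t$ into $\partial_0$, so by Eq.~(\ref{q}) we may take $N=0$. Then $c_A=0$ and Eq.~(\ref{law}) gives $(\bm E,\bm H)=\lambda(w_1,w_2)$. Here $\lambda\neq0$, because $\delta F$ is arbitrary. Thus the evolution equations are multiplied by $\bm E/\lambda$ and $\bm H/\lambda$, and the constraints by zero. In covariant terms, the two equations in (\ref{EOM}) are contracted with $\delta F_{ab}t^b$ and $\star\delta H_{ab}t^b$, after absorbing a constant in $t$. This is the symmetrizer of \cite{GPB}.

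Split $\phi=\phi_E+\phi_B$, where $\phi_E$ has $\bm B=0$ and $\phi_B$ has $\bm E=0$. These are the two subspaces defined above, and the symmetry of $X$ gives
\begin{equation}\label{energy}
\lambda\,\hat K(n)(\phi,\phi')=\bm E\cdot\bm D'+\bm B\cdot\bm H'=X(\phi_E,\phi'_E)-X(\phi_B,\phi'_B).
\end{equation}
Hence $\mathbb P(n)$ and $\mathbb S(t)$ are definite and have opposite signs.

Conversely, suppose that they have this property. The two subspaces then intersect trivially. This forces $n_at^a\neq0$, for otherwise both would contain $n\wedge a$ whenever $a_bt^b=0$. Choose coordinates with $n=dx^0$ and $t\propto\partial_0$, and take $w=\pm(\bm E,\bm H)$, $c_A=0$. Then $Z_k$ is symmetric, and Eq.~(\ref{energy}) shows that $\hat K(n)$ is symmetric and positive for one choice of sign. We have proved the following.

\begin{theorem}\label{lag}
Let $H^{ab}(x,F)$ derive from a Lagrangian, with any dependence on the field and on the curvature. Every hyperbolization is given by the symmetrizer of \cite{GPB} for some vector $t$. A hyperbolization with respect to $n$ exists if and only if there is a vector $t$ such that
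\begin{equation}\label{PS}
\pm\mathbb P(n)\succ0,\qquad\pm\mathbb S(t)\prec0,
\end{equation}
with the same choice of sign in both inequalities.
\end{theorem}

The sufficiency of Eq.~(\ref{PS}) is essentially contained in \cite{GPB,Christodoulou2000}, and the case $\mathcal L(I^1,I^2)$ was settled in \cite{Abalos2015}. What is new is the uniqueness of the symmetrizer, and the resulting necessity, for every Lagrangian. If Eq.~(\ref{PS}) holds at each point for a smooth field $n$, a smooth hyperbolization follows from a partition of unity, since the condition is open and convex combinations of hyperbolizations are hyperbolizations.

Finally, let us count the symmetric hyperbolic laws among the $6\times6$ matrices $M$, for fixed $n$. By Theorem \ref{main} they form a semialgebraic set. Those of type 0 lie in the 21-dimensional space $\Sigma=0$. The normal form of type I has 22 parameters, namely $\tau^{11},\tau^{22},v,\ell_1,p,\lambda$. That of type II also has 22, namely $\tau_0,\mu,v,\ell_1,\ell_2,p,\lambda$. Duality adds only two parameters, since the first normal form is preserved by the diagonal matrices and the second by the combinations of $\bm1$ and $J$. Rescaling $w$ does not change the law, and this removes one. The dimension is therefore at most 23.

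To see that this bound is attained, consider the biaxial crystal
\begin{equation}\label{M0}
\bm E=\eta\bm D,\qquad\bm H=\bm B,\qquad\eta={\rm diag}(\eta_1,\eta_2,\eta_3),\qquad\eta_1>\eta_2>\eta_3>0,
\end{equation}
and call its matrix $M_0$. It is given by Eq.~(\ref{law}) with $\lambda=1$, $\tau^{11}=\eta^{-1}$, $\tau^{22}=\bm1$ and all other data zero. Vary $\tau^{11}$, $\tau^{22}$, $p$ and $N={\rm diag}(v_1,v_2)$, and apply $\Lambda=\left(\begin{smallmatrix}1&\alpha\\ \beta&1\end{smallmatrix}\right)$. This is a 23-parameter family of symmetric hyperbolic laws, whose first variation is
\begin{equation}
\delta M=\begin{pmatrix}[p]\eta-[v_1]-\alpha\eta-\beta&-\delta\tau^{22}\\ \eta\,\delta\tau^{11}\eta&\eta[p]-[v_2]+\alpha\eta+\beta\end{pmatrix}.
\end{equation}
Suppose that $\delta M=0$. The $\eta_i$ are distinct, so the symmetric part of the upper left block gives $p=0$ (from its off-diagonal entries) and $\alpha=\beta=0$ (from the diagonal). All the other variations then vanish. The parametrization is thus an immersion at $M_0$, and we obtain the next statement.

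\begin{theorem}\label{dim}
The laws that are symmetric hyperbolic with respect to a given covector form a semialgebraic set of dimension 23. The Lagrangian ones among them form a subset of dimension 21.
\end{theorem}

\section{Applications}
\label{applic}

\subsection{Non-minimal coupling in a cosmological background}

Take any theory of \cite{GPB} on a Friedmann--Lema\^itre--Robertson--Walker spacetime, linearized about $F=0$. By isotropy, in a comoving orthonormal frame $X$ is a combination of $\bm E^2$, $\bm B^2$ and $\bm E\cdot\bm B$. The last term vanishes on both subspaces entering Eq.~(\ref{PS}). We assume that the rest is proportional to $\bm E^2-v_*^2\bm B^2$ with $v_*>0$. The Ricci coupling makes $v_*$ differ from $1$.

For a slice orthogonal to an observer of velocity $V$, and for $t=(1,V')$, we have
\begin{equation}
\mathbb P(n)\propto\bm E^2-v_*^2|V\times\bm E|^2,\qquad\mathbb S(t)\propto|V'\times\bm B|^2-v_*^2\bm B^2 .
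\end{equation}
Since $V'=0$ is always available, Theorem \ref{lag} gives the exact condition
\begin{equation}
v_*|V|<1 .
\end{equation}
The inequalities of \cite{GPB}, in which $V'=V$, require in addition that $|V|<v_*$. For $v_*<1$ they therefore miss the spacelike slices with $v_*\le|V|<1$, all of which are admissible. For $v_*>1$, Theorem \ref{lag} shows that the slices with $|V|\geq1/v_*$ cannot be recovered by any other symmetrizer.

\subsection{Covariant laws without a Lagrangian}

Let us drop the action principle from the main model of \cite{GPB}, and consider
\begin{equation}\label{model}
H^{ab}=a(I^1,I^2)\,F^{ab}+b(I^1,I^2)\star F^{ab}+\sum_{\Gamma=3}^{7}\alpha_\Gamma\,{}^{(\Gamma)}H^{ab}+\alpha_8\star{}^{(7)}H^{ab},
\end{equation}
with arbitrary smooth functions $a,b$ and constants $\alpha_\Gamma$. The last coupling has no counterpart in a Lagrangian theory. Indeed, ${}^{(7)}\chi$ anticommutes with the Hodge dual, so $\star{}^{(7)}\chi$ is antisymmetric under the exchange of its pairs of indices.

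\paragraph{Nonlinear terms.} Suppose that $\alpha_8S_{ab}=0$. Since $dI^\Gamma=2\,{}^{(\Gamma)}H^{ab}dF_{ab}$, the skewon is
\begin{equation}
\Sigma\propto\left(\frac{\partial b}{\partial I^1}-\frac{\partial a}{\partial I^2}\right)dI^1\wedge dI^2 .
\end{equation}
Its rank is at most two. Moreover $dI^1\wedge dI^2\neq0$ for $F\neq0$, because $F$ and $\star F$ are then independent. By Theorem \ref{main}, symmetric hyperbolicity at any nonzero field requires
\begin{equation}\label{integ}
\frac{\partial a}{\partial I^2}=\frac{\partial b}{\partial I^1}
\end{equation}
at that field. In particular, a Lorentz-invariant law $H^{ab}=aF^{ab}+b\star F^{ab}$ that is symmetric hyperbolic on an open set of fields derives locally from a Lagrangian there. The action principle assumed in \cite{Abalos2015} is thus a consequence of symmetric hyperbolicity.

\paragraph{Dual Ricci coupling.} At $F=0$ the skewon is proportional to $\alpha_8\star{}^{(7)}\chi$. The eigenvalues of ${}^{(7)}\chi$ are proportional to the sums of two eigenvalues of $S^a{}_b$. For $S^a{}_b$ a nonzero multiple of ${\rm diag}(3,-1,-1,-1)$, as in cosmology, none of these sums vanishes. The skewon then has rank six unless $\alpha_8=0$. This agrees with the obstruction to wave propagation found in \cite{Itin2015} for a small symmetric skewon.

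Assume now that $a(0,0)\neq0$. The inequalities (\ref{PS}) hold at zero field and curvature, and they are open conditions. We conclude that the law (\ref{model}) is symmetric hyperbolic for all sufficiently weak fields and curvatures if and only if $\alpha_8=0$ and Eq.~(\ref{integ}) holds near $F=0$, that is, if and only if it is Lagrangian there.

\subsection{A nonlinear medium of type I}

Non-Lagrangian examples are easily written if preferred directions are available. Let $U_1$ and $U_2$ be functions with positive definite Hessians, let $v_1(x)$ and $v_2(x)$ be smooth vector fields, and take, for the full fields,
\begin{equation}
\bm E=\frac{\partial U_1}{\partial\bm D}(\bm D)+v_2\times\bm B,\qquad\bm H=\frac{\partial U_2}{\partial\bm B}(\bm B)-v_1\times\bm D .
\end{equation}
The linearization is Eq.~(\ref{law}) with $\lambda=1$, $p=0$, $N={\rm diag}(v_1,v_2)$, $\tau^{11}=(U_1'')^{-1}$ and $\tau^{22}=(U_2'')^{-1}$. Up to terms without derivatives of the fields, Eq.~(\ref{evol}) reads
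\begin{equation}
(\partial_0-v_1\cdot\nabla)\bm D=\nabla\times\frac{\partial U_2}{\partial\bm B},\qquad(\partial_0-v_2\cdot\nabla)\bm B=-\nabla\times\frac{\partial U_1}{\partial\bm D}.
\end{equation}
The two inductions are dragged with different velocities. The system is symmetric hyperbolic for all field intensities and all $v_1,v_2$. Wherever $v_1\neq v_2$ it has no Lagrangian, and it cannot be symmetrized without using the constraints, since $N=0$ would imply $\Sigma=0$.

\subsection{Well-posed laws that are not symmetric hyperbolic}

The classification also shows how far symmetric hyperbolicity is from being necessary for well-posedness.

\begin{theorem}\label{crystal}
In a neighborhood of the biaxial crystal (\ref{M0}), the laws that are weakly hyperbolic with respect to $dx^0$ form a smooth submanifold of dimension 32. All of them are strongly hyperbolic, with a symmetrizer that is smooth in $M$ and in $k\neq0$. Outside a subset of dimension at most 26, they have no symmetric hyperbolization with respect to any covector.
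\end{theorem}

The first two assertions are proved in Appendix \ref{near}, by the method that John \cite{John1978} and H\"ormander \cite{Hormander1993} used for perturbations of systems with double characteristics. The third follows from Theorem \ref{dim}, since the direction of $n$ adds three parameters.

A smooth symmetrizer of the symbol suffices for local well-posedness \cite{Taylor1991}. Hence any smooth law, linear or not, whose linearizations stay in this submanifold has a well-posed Cauchy problem.

\section{Conclusions}
\label{concl}

We have found every symmetric hyperbolization of Maxwell's equations with a local constitutive law. The symmetry conditions reduce to the $2\times2$ relation (\ref{compat}), which expresses the symmetrizability of the system obeyed by the constraints. Its three solutions give the laws (\ref{law}).

For Lagrangian theories, including all those with non-minimal couplings, the symmetrizer of \cite{GPB} is the only one, and the inequalities (\ref{PS}) are exact. Without a Lagrangian, the skewon must have rank four. This is enough to exclude every non-Lagrangian member of the covariant family (\ref{model}) as a weak-field theory, although other non-Lagrangian laws are symmetric hyperbolic. Near a biaxial crystal, the Lagrangian, symmetric hyperbolic and strongly hyperbolic laws have dimensions 21, 23 and 32, out of 36.

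Theorem \ref{crystal} is local in the space of laws. A global description of the strongly hyperbolic laws with a skewon is not attempted here.

\appendix

\section{Rank of the skewon for type II}
\label{rankII}

The construction of Section \ref{symmhyp} is covariant under unimodular changes of the spatial coordinates. We may thus take $\ell_1,\ell_2,\nu$ to be the standard basis of $\mathbb R^3$. Put
\begin{equation}
\mathbf w=w_1+iw_2,\qquad\mathbf z=z^1+iz^2,\qquad\ell=\ell_1+i\ell_2,
\end{equation}
and extend the dot product bilinearly. Then $\ell\cdot\ell=\ell\cdot\nu=0$, $\ell\cdot\bar\ell=2$ and $\bar\ell=i\,\bar\ell\times\nu$. By Eq.~(\ref{typeII}), the real-linear map $\tau$ is
\begin{equation}\label{tauc}
\mathbf z=\tau\mathbf w=\tau_0\mathbf w+\tfrac12\big[(\mu\cdot\bar{\mathbf w})\,\ell+(\ell\cdot\bar{\mathbf w})\,\mu\big].
\end{equation}
With the notation $(\theta\wedge\rho)(\phi,\phi')=\theta\rho'-\theta'\rho$, we have
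\begin{equation}
\epsilon_{AC}\,G^A{}_B\cdot(z^B\times z'^C)={\rm Im}\big[\bar\ell\cdot(\mathbf z\times\mathbf z')\big]=\re\big[(\bar\ell\cdot\mathbf z)\wedge(\nu\cdot\mathbf z)\big].
\end{equation}
Equation (\ref{Sigma}) becomes
\begin{equation}
\Sigma=-2\,\re(\theta\wedge\rho),\qquad\theta=\bar\ell\cdot\mathbf z-\tfrac12\mu\cdot\bar{\mathbf w},\qquad\rho=\nu\cdot\mathbf z .
\end{equation}
The rank is four provided that the real and imaginary parts of $\theta$ and $\rho$ are linearly independent.

Suppose then that $\re(\bar\alpha\theta+\bar\beta\rho)=0$ for all $\mathbf w$, with $\alpha,\beta\in\mathbb C$. Set $\mathbf x=\alpha\ell+\beta\nu$ and $\zeta=\mu\cdot\mathbf x$. The relation says that $\re(\bar{\mathbf x}\cdot\tau\mathbf w)=\frac12\re(\bar\alpha\,\mu\cdot\bar{\mathbf w})$. Since $\tau$ is symmetric, it follows that $\tau\mathbf x=\frac12\bar\alpha\mu$. Using Eq.~(\ref{tauc}) and $\ell\cdot\bar{\mathbf x}=2\bar\alpha$, we obtain
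\begin{equation}\label{x}
\tau_0\mathbf x=-\tfrac12(\bar\zeta\,\ell+\bar\alpha\,\mu).
\end{equation}
On the other hand, the eigenvalues of $\tau(k)$ are $k\cdot\tau_0k\pm|\mu\cdot k|\,|\ell\cdot k|$. So Eq.~(\ref{taupos}) gives
\begin{equation}\label{ineq}
k\cdot\tau_0k>|\mu\cdot k|\,|\ell\cdot k|\qquad\text{for all real }k\neq0 .
\end{equation}

If $\alpha\neq0$, choose $\varphi$ with $e^{i\varphi}\zeta=|\zeta|$ and take $k=\re(e^{i\varphi}\mathbf x)$. Then $\mu\cdot k=|\zeta|$ and $\ell\cdot k=e^{-i\varphi}\bar\alpha$, so that $k\neq0$. Equation (\ref{x}) yields
\begin{equation}
k\cdot\tau_0k=\re\big(e^{i\varphi}\,k\cdot\tau_0\mathbf x\big)\le|\zeta|\,|\alpha|=|\mu\cdot k|\,|\ell\cdot k| ,
\end{equation}
contradicting Eq.~(\ref{ineq}). Hence $\alpha=0$. The product of Eq.~(\ref{x}) with $\nu$ now gives $\beta\,\nu\cdot\tau_0\nu=0$, and so $\beta=0$. The four forms are independent, as required.

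\section{Laws close to a biaxial crystal}
\label{near}

Write $M=(J\otimes\bm1)Y$, so that $\mathcal A(k)=(J\otimes[k])Y$, and let $|k|=1$. For the crystal, $Y_0={\rm diag}(\eta,\bm1)$. The matrix $\mathcal A_0(k)$ is self-adjoint for the inner product $Y_0$, and has eigenvalues $0,0,\pm\omega_1,\pm\omega_2$. Here $\omega_1^2$ and $\omega_2^2$ are the eigenvalues of the quadratic form $\eta$ restricted to $k^\perp$. Let $k_\pm=(\cos\vartheta,0,\pm\sin\vartheta)$, with $\cos^2\vartheta=(\eta_1-\eta_2)/(\eta_1-\eta_3)$. Then $\eta=\eta_2\bm1+\frac12(\eta_1-\eta_3)(k_+k_-^{\rm T}+k_-k_+^{\rm T})$, which gives the classical formula
\begin{equation}\label{split}
|\omega_1^2-\omega_2^2|=(\eta_1-\eta_3)\,|k\times k_+|\,|k\times k_-| .
\end{equation}
The positive eigenvalues coincide only at the four points $\pm k_+,\pm k_-$, which we call $k_j$. Their common value there is $\omega=\sqrt{\eta_2}$.

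For $M$ near $M_0$, the space $\mathbb R^6$ splits smoothly into three invariant planes, corresponding to the eigenvalues near zero and to those with positive and negative real part. Since $\mathcal A(k)$ has rank at most four, it vanishes on the first plane. Since $\mathcal A(-k)=-\mathcal A(k)$, it suffices to study the second. Away from the $k_j$ its eigenvalues remain real and simple, and the eigenspaces provide a smooth symmetrizer.

Near $k_j$, take a smooth basis of this plane that is $Y_0$-orthonormal for $M=M_0$. In this basis $\mathcal A$ is represented by
\begin{equation}
b(k,M)=b_0\bm1+b_1\sigma_1+b_3\sigma_3+b_2J,\qquad b_2(k,M_0)=0,
\end{equation}
with eigenvalues $b_0\pm(b_1^2+b_3^2-b_2^2)^{1/2}$. By Eq.~(\ref{split}), at $M_0$ the function $(b_1^2+b_3^2)^{1/2}$ vanishes at $k_j$ and is bounded below by a positive multiple of $|k-k_j|$. Hence $(b_1,b_3)$ are local coordinates on the sphere, for $M_0$ and for all nearby $M$.

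Let $f_j(M)$ be the value of $b_2$ at the point $b_1=b_3=0$. If $f_j(M)\neq0$, the eigenvalues at that point are not real. If $f_j(M)=0$, Taylor's formula gives $b_2=\alpha b_1+\beta b_3$, where $\alpha$ and $\beta$ are smooth in $(k,M)$ and vanish for $M=M_0$. The matrix
\begin{equation}
s=\bm1+\beta\sigma_1-\alpha\sigma_3
\end{equation}
is then positive definite. The antisymmetric part of $sb$ is $(b_2-\beta b_3-\alpha b_1)J=0$, so $s$ symmetrizes $b$. A partition of unity on the sphere joins these local symmetrizers. Thus weak hyperbolicity is equivalent to $f_1=\dots=f_4=0$, and it implies the existence of a smooth symmetrizer.

It remains to check that the differentials $df_j$ are independent at $M_0$. Let $u_{(1)},u_{(2)}$ be the chosen basis at $(k_j,M_0)$, where $b=\omega\bm1$. As $J\otimes[k]$ is symmetric, first-order perturbation theory gives
\begin{equation}
\delta b_{rs}=u_{(r)}\cdot Y_0(J\otimes[k_j])\,\delta Y\,u_{(s)}=\omega\,u_{(r)}\cdot\delta Y\,u_{(s)} .
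\end{equation}
The displacement of the point $b_1=b_3=0$ does not contribute to $df_j$, because $b_2(k,M_0)$ vanishes identically. Therefore $df_j$ is a nonzero multiple of the contraction of $\delta Y$ with the bivector $u_{(1)}\wedge u_{(2)}$.

Write $k_j=(x,0,z)$, $\hat y=(0,1,0)$ and $r=k_j\times\hat y=(-z,0,x)$. The eigenspace is spanned by $(\bm D,\bm B)=(\hat y,-\omega r)$ and $(r,\omega\hat y)$. The components of their exterior product along $D_2\wedge B_2$, $D_2\wedge D_3$, $D_2\wedge D_1$ and $B_1\wedge D_3$ are
\begin{equation}
\omega,\qquad x,\qquad-z,\qquad\omega xz .
\end{equation}
As $(x,z)$ runs over $(\pm\cos\vartheta,\pm\sin\vartheta)$, these form a nonsingular $4\times4$ matrix. The four differentials are independent, and the weakly hyperbolic laws near $M_0$ form a submanifold of dimension $36-4=32$.

\end{document}
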